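# Twelve varieties of distributed knowledge and a grid with eight holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galimullin and Kuijer defined twelve variants of distributed knowledge and showed that they form a strict hierarchy with five levels. The hard part is strictness, for which they construct three uncountable models. We give a short, self-contained proof in which all five levels are separated at one world of one countable two-agent model. The model is $\mathbb N\times\mathbb N\times\{1,\dots,5\}$ with eight points removed.

## 1. Introduction

A formula is distributed knowledge in a group if the group could learn it by pooling information. There are two classical definitions. One intersects the agents' accessibility relations. The other, *full communication*, takes the consequences of the formulas the agents know. Van der Hoek, van Linder and Meyer [2] showed that these differ; see also Roelofsen [3].

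Galimullin and Kuijer [1] define twelve variants and determine all implications between them [1, Section 4 and Figure 1]. To my knowledge, theirs is the only previous proof of this classification. The implications are easy. The work lies in the non-implications, for which [1, Appendix B] uses three models:

- the square $[0,1)^2$, with atoms for binary digits and for the diagonal (Proposition 7);
- two copies of that square, with an atom defined by the parity of a symmetric difference (Proposition 8);
- a three-agent model on triples of functions, with atoms defined by divisibility and parity conditions (Proposition 10).

Each needs its own bisimulation argument, and only the first of these arguments is written out. A further non-implication is quoted from [2].

**What is new.** We replace all these examples by one countable two-agent model. Its analysis needs one induction on formulas and four pairs of worlds. It gives all four separations at the same world, with atomic formulas as witnesses. Neither the number of agents nor the cardinality of the model can be reduced (Section 5).

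**What is borrowed.** The arguments for the implications in Section 3 are those of [1], condensed and proved in full. Letting each agent see one coordinate, and exploiting the atoms that a formula omits, also come from [1]. The use of two modally indistinguishable worlds to obstruct communication is classical [2, 3].

The whole proof is in Sections 3 and 4, and it uses no outside result.

## 2. Definitions and statement

Fix a countably infinite set of atoms and a finite set of at least two agents. The language $\mathcal L_0$ is built from atoms using Boolean connectives and an operator $\Box_a$ for each agent $a$. A model consists of a set of worlds, a relation $\sim_a$ for each agent, and a valuation. It is an *S5 model* if every $\sim_a$ is an equivalence relation. The formula $\Box_a\psi$ holds at $s$ if $\psi$ holds at every $t$ with $s\sim_a t$.

Fix a model, a world $s$ and a nonempty group $G$ of agents. Put $C_a=\{t:s\sim_a t\}$.

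An *announcement* is an $\mathcal L_0$-formula together with a speaker in $G$. A world *survives* a collection of announcements if it satisfies all of them. Agent $a$ *knows $\varphi$ after* the collection if $\varphi$ holds at every surviving world of $C_a$. As in [1], formulas are always evaluated in the original model.

- A *round* is a set of announcements, each known to its speaker at the outset.
- A *dialogue* is an ordinal-indexed sequence of announcements, each known to its speaker after the earlier ones.

There are six ways to share information.

| Symbol | Way of sharing |
|---|---|
| $\odot,\Uparrow$ | a round with exactly one announcement per member of $G$ |
| $\odot,\omega$ | a dialogue with exactly one announcement per member of $G$ |
| $\bullet,\Uparrow$ | any round |
| $\bullet,\omega$ | any dialogue of length $\omega$ |
| $\bullet,\Omega$ | any dialogue |
| $\cap$ | each $C_a$, for $a\in G$, is replaced by $\bigcap_{b\in G}C_b$ |

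A *variant* $\tau$ is a way of sharing together with a quantifier, $\exists$ or $\forall$. We write $s\models_\tau D_G\varphi$ if information can be shared in that way so that afterwards some ($\exists$) or every ($\forall$) member of $G$ knows $\varphi$. These are the twelve variants of [1], with redundant entries dropped from their names.

Assign each variant a level $\ell(\tau)$.

| Level | Variants |
|---|---|
| 1 | $(\odot,\Uparrow,\exists)$, $(\odot,\Uparrow,\forall)$, $(\odot,\omega,\exists)$, $(\odot,\omega,\forall)$ |
| 2 | $(\bullet,\Uparrow,\forall)$, $(\bullet,\omega,\forall)$ |
| 3 | $(\bullet,\Uparrow,\exists)$, $(\bullet,\omega,\exists)$ |
| 4 | $(\bullet,\Omega,\exists)$, $(\bullet,\Omega,\forall)$ |
| 5 | $(\cap,\exists)$, $(\cap,\forall)$ |

**Theorem.**

**(a)** *Let $\ell(\tau)\le\ell(\tau')$. In every model, for all $s$, $G$ and $\varphi\in\mathcal L_0$, if $s\models_\tau D_G\varphi$ then $s\models_{\tau'}D_G\varphi$.*

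**(b)** *There are a countable S5 model, a world $s$ and atoms $r_1,\dots,r_5$ such that, for every variant $\tau$ and every $i\in\{1,\dots,5\}$,*
$$s\models_\tau D_{\{a,b\}}\,r_i\quad\Longleftrightarrow\quad i\le\ell(\tau).$$

Thus $\tau$ implies $\tau'$ exactly when $\ell(\tau)\le\ell(\tau')$, both over S5 models and over arbitrary models. This is the classification of [1].

The hypothesis $\varphi\in\mathcal L_0$ is implicit in [1], whose proofs place $\varphi$ inside announcements. It cannot be dropped: the appendix shows that the classification is false if $\varphi$ may itself contain $D$.

## 3. Proof of (a)

**Step 1: $\Uparrow$ and $\omega$ are interchangeable.** In a dialogue $\psi_0,\psi_1,\dots$ of length at most $\omega$, the speaker of $\psi_i$ knows
$$\Big(\bigwedge_{j<i}\psi_j\Big)\to\psi_i$$
at the outset. So these implications form a round. By induction on $i$, a world satisfies all of them exactly when it satisfies every $\psi_i$.

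Conversely, a round is countable, so it can be listed as a dialogue, padded with $\top$ when length $\omega$ is required. Both conversions preserve the survivors. In the case $\odot$, they also keep one announcement per agent.

**Step 2: at levels 1, 4 and 5, $\exists$ and $\forall$ are interchangeable.** Since $G$ is nonempty, $\forall$ always implies $\exists$. For the converse:

- *Level 1.* Suppose $a$ knows $\varphi$ after a round with one announcement per agent, and let $\chi$ be the conjunction of the announcements. Then $a$ knows $\chi\to\varphi$ at the outset and can conjoin it to her announcement. The announcements now entail $\varphi$, so everyone learns it.
- *Level 4.* An agent who knows $\varphi$ after a dialogue can extend the dialogue by announcing $\varphi$.
- *Level 5.* All members of $G$ end with the same set of worlds.

By Steps 1 and 2, variants on the same level are equivalent.

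**Step 3: each level implies the next.** The implications $1\Rightarrow2\Rightarrow3\Rightarrow4$ are immediate from the definitions. For $4\Rightarrow5$, note that a world $t\in\bigcap_{a\in G}C_a$ survives every dialogue, since the first announcement false at $t$ would not be known to its speaker. Hence anything a member of $G$ knows after a dialogue holds throughout $\bigcap_{a\in G}C_a$. ∎

## 4. Proof of (b)

### The model

Start with all triples $(m,n,h)$, where $m,n\in\mathbb N=\{0,1,2,\dots\}$ and $h\in\{1,\dots,5\}$. Call $h$ the *height*. Delete eight triples, leaving the following worlds.

| $(m,n)$ | Heights present |
|---|---|
| $(0,0)$ | $5$ |
| $(0,1)$ | $2,4,5$ |
| $(1,0)$ | $3,4,5$ |
| any other pair | $1,2,3,4,5$ |

Two worlds are $\sim_a$-related if they have the same first coordinate, and $\sim_b$-related if they have the same second coordinate. Any further agents get the same relation as $a$. At $(m,n,h)$:

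- $p_k$ is true iff $m=k$, for $k\ge2$;
- $q_k$ is true iff $n=k$, for $k\ge2$;
- $r_i$ is true iff $h\ge i$, for $1\le i\le5$.

All other atoms are false. No atom names the coordinate values $0$ and $1$. As we now show, a formula therefore confuses them with each other and with all sufficiently large values.

**Lemma 1.** *Let $Q$ be a finite set of atoms. Worlds that agree on $Q$ agree on every $\mathcal L_0$-formula whose atoms lie in $Q$.*

*Proof.* Use induction on the formula. Atoms and Boolean connectives are immediate.

Let $(m,n,h)$ and $(m',n',h')$ agree on $Q$, and suppose $\Box_a\psi$ fails at the first. Then $\psi$ fails at some world $(m,k,g)$. If $k\ge2$, put $k'=k$. Otherwise choose $k'\ge2$ with $q_{k'}\notin Q$. In both cases $(m',k',g)$ is a world, because $k'\ge2$, and it agrees with $(m,k,g)$ on $Q$. By induction $\psi$ fails there, so $\Box_a\psi$ fails at $(m',n',h')$.

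The converse is symmetric. For $\Box_b$, exchange the roles of the first two coordinates. ∎

Take $s=(0,0,5)$ and $G=\{a,b\}$. Then $C_a$ consists of the worlds $(0,n,h)$, and $C_b$ of the worlds $(m,0,h)$.

**Lemma 2.** *If $x\in C_a$ and $y\in C_b$ agree on all atoms occurring in a dialogue, then both survive it.*

*Proof.* Otherwise, consider the first announcement that is false at one of them. By Lemma 1 it is false at both. Both have survived until then, so neither $a$ nor $b$ knows it, a contradiction. ∎

### Level $j$ attains $r_j$

The atom $r_1$ is true everywhere, which settles level 1.

Consider the *standard round*, in which $a$ announces every $\neg p_k$ and $b$ announces every $\neg q_k$. Its survivors are the worlds with $m,n\le1$. Those in $C_a$ have heights $2,4,5$, and those in $C_b$ have heights $3,4,5$. So both agents learn $r_2$ (level 2), and $b$ learns $r_3$ (level 3).

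List this round as a dialogue, and let $b$ then announce $r_3$. Only heights $4$ and $5$ remain in $C_a$, so $a$ learns $r_4$ (level 4).

Finally, $C_a\cap C_b=\{s\}$, and $r_5$ holds at $s$ (level 5).

### Level $j$ does not attain $r_{j+1}$

For $N\ge2$, consider these four pairs of worlds.

| Height | $x\in C_a$ | $y\in C_b$ |
|---|---|---|
| 1 | $(0,N,1)$ | $(N,0,1)$ |
| 2 | $(0,1,2)$ | $(N,0,2)$ |
| 3 | $(0,N,3)$ | $(1,0,3)$ |
| 4 | $(0,1,4)$ | $(1,0,4)$ |

Each pair agrees on all atoms except possibly $p_N$ and $q_N$. By Lemma 2, all eight worlds survive any dialogue that omits these two atoms.

*Level 1.* A finite dialogue omits $p_N$ and $q_N$ for some $N$. So the first pair survives, and neither agent learns $r_2$.

*Levels 2 and 3.* Each announcement in a round is by itself a dialogue, and it omits $p_N$ and $q_N$ for some $N$. It is therefore true at $(0,1,2)$ and at $(1,0,3)$. These two worlds do not depend on $N$, so they survive the whole round. Hence $a$ does not learn $r_3$, and neither agent learns $r_4$.

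*Level 4.* The last pair agrees on all atoms, so it survives every dialogue. Neither agent learns $r_5$.

Variants on the same level are equivalent by (a), and $r_{i+1}\to r_i$ holds throughout the model. This proves (b) and completes the proof of the theorem. ∎

## 5. Remarks

**Larger groups.** The proof of (b) works for every group containing $a$ and $b$, since the other agents are copies of $a$.

**Two agents and infinitely many worlds are necessary.** For $G=\{a\}$, level 5 says that $a$ knows $\varphi$ at the outset, so all levels coincide.

In a finite model, levels 1 to 4 coincide. Given a dialogue, keep only those announcements that are the first to exclude some world. This leaves a finite dialogue with the same survivors. Step 1 turns it into a finite round, and each agent can then announce the conjunction of her contributions.

**Full communication.** We also recover [1, Proposition 2]: for $\varphi\in\mathcal L_0$, level 1 holds exactly when the $\mathcal L_0$-formulas known to members of $G$ together entail $\varphi$. Step 2 proves the forward direction. For the converse we use the standard compactness of basic modal logic, over all models or over S5 models: a consequence of a set of formulas is a consequence of a finite subset. Each agent announces the conjunction of the formulas she knows in that finite subset.

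## Appendix. Nested occurrences of $D$

This appendix is not used in the proof. It shows why the theorem is stated for $\varphi\in\mathcal L_0$.

Allow $\varphi$ to contain $D$, with every occurrence interpreted by the same variant. Announcements remain in $\mathcal L_0$, as in [1].

**Proposition.** *For such formulas:*

1. *The equivalences of Step 1, and the equivalence of the two $\cap$ variants, still hold.*
2. *Every implication from a level to a strictly higher level fails.*
3. *The equivalence of $\exists$ and $\forall$ fails at level 4 and at level 1.*

*Proof.* (1) In these cases the attainable information states are the same, whatever the target formula. The claim follows by induction on $\varphi$.

From now on write $D$ for $D_{\{a,b\}}$.

(2) Use the model of Section 4, and let $\ell(\tau)=j\le4$. Under $\tau$, the formula $Dr_{j+1}$ is false at every world $(m,n,h)$:

- If $m\ge2$ or $n\ge2$, then $(m,n,1)$ is a world accessible to both agents, so it cannot be excluded.
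- If $m,n\le1$, take the four pairs of Section 4. Change the first coordinate of each $x$ to $m$, and the second coordinate of each $y$ to $n$. All the resulting triples are worlds, and the same argument applies.

Hence $D\neg Dr_{j+1}$ holds at $s$ under $\tau$. At any higher level it fails, because $Dr_{j+1}$ holds at $s$ and $s$ cannot be excluded.

(3) *Level 4.* In the same model take $\varphi=Dr_3$. By (a), it has the same truth set under both level-4 variants. It holds at $s$ and at each world $(1,0,h)$, because the standard round is available there and leaves $b$ with heights $3,4,5$. So after the standard round at $s$, agent $b$ knows $\varphi$.

However, $\varphi$ fails at $(0,1,4)$, from which $(0,1,2)$ is accessible to both agents. Since $(0,1,4)\in C_a$ survives every dialogue at $s$, agent $a$ never learns $\varphi$.

*Level 1.* We use another model. Its worlds are the triples $(m,n,c)$ with $m,n\in\mathbb N\cup\{\infty\}$ and $c\in\{0,1\}$, where $c=1$ is allowed only if $m\le n$. The relations are defined as before. For $k\in\mathbb N$, let $p_k$ mean $m=k$ and let $q_k$ mean $n=k$. Let $r$ mean $c=0$, and let all other atoms be false.

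Fix $N\in\mathbb N$. We claim that worlds with the same truncation $(\min(m,N),\min(n,N),c)$ agree on all $\mathcal L_0$-formulas containing no $p_k$ or $q_k$ with $k\ge N$. As in Lemma 1, it suffices to take two such worlds $(m,n,c)$ and $(m',n',c)$ and match each successor of the first with a successor of the second having the same truncation.

- For $a$, this is trivial if $m=m'$. Otherwise $m,m'\ge N$. Match $(m,k,0)$ with $(m',k,0)$. Match $(m,k,1)$, where necessarily $k\ge N$, with $(m',\infty,1)$.
- For $b$, this is trivial if $n=n'$. Otherwise $n,n'\ge N$. Match $(k,n,d)$ with $(\min(k,N),n',d)$.

At level 1, $Dr$ fails at every world $(m,\infty,c)$, since $(m,\infty,1)$ is accessible from it to both agents. It holds at $(\infty,N,0)$ for every finite $N$: let $a$ announce $\neg p_0\wedge\dots\wedge\neg p_N$ and let $b$ announce $q_N$.

So at $t=(\infty,\infty,0)$, agent $b$ knows $\neg Dr$ at the outset. Any finite round at $t$ is survived by $t$, and hence, by the claim, by $(\infty,N,0)$ for all large $N$. Therefore $a$ cannot learn $\neg Dr$. Thus, at level 1, $D\neg Dr$ holds at $t$ under $\exists$ and fails under $\forall$. ∎
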